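# The Whittle index policy for multichannel queues is asymptotically optimal at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriouile, Assaad and Larrañaga proved that the Whittle index policy is asymptotically optimal for a system of batch-service queues. They assumed a large buffer, enough channels, and a hitting-time bound that they checked only by simulation. We remove all three assumptions, allow every queue to have its own parameters, and prove an explicit bound for every finite system. With finitely many classes and generic parameters, the policy approaches the relaxation bound either exponentially fast or at the best order that any policy can achieve. We also treat small buffers and a general class of monotone restless bandits. No global attractor assumption is used.

## 1. The problem and previous results

There are $N$ queues and $M$ channels, with $1\le M<N$. Queue $i$ has a weight $a_i>0$, a batch size $R_i\ge2$ and a buffer size $L_i$. In each slot the scheduler chooses $s_i(t)\in\{0,1\}$ with $\sum_i s_i(t)\le M$. Then
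$$x_i(t)=(q_i(t)-R_is_i(t))^+,\qquad q_i(t+1)=\min\{x_i(t)+A_i(t),\,L_i\},$$
where the arrivals $A_i(t)$ are independent and uniform on $\{0,\dots,R_i-1\}$. The initial state is arbitrary. A policy $\pi$ has cost
$$J(\pi)=\limsup_{T\to\infty}\frac1T\,\mathbb E\sum_{t<T}\sum_i a_iq_i(t).$$

Let $J^{\rm rel}$ be the optimal cost when the channel constraint need only hold in expected time average [2]. Put
$$\operatorname{gap}(\pi)=J(\pi)-J^{\rm rel}.$$
This bounds the distance from the true optimum. It is a **total over all $N$ queues**, so a gap of $o(N)$ gives asymptotic optimality. By *fixed classes* we mean finitely many queue types in fixed proportions $\gamma_k$, with $M=\alpha N$ and $N\to\infty$.

**This model.** The best result I know for the Whittle policy is [1, Theorem 6]. It gives a gap of $o(N)$, with no rate, for fixed classes with a common buffer $L>2\max_kR_k$. It assumes:

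- **(A1)** $L>\max_{j,k}(a_j/a_k)\cdot\max_k(R_k-1)^2/2$.
- **(A2)** $\alpha\ge\sum_k\gamma_k(R_k-1)/(2R_k)$.
- **(A3)** The expected time to reach a neighbourhood of the fluid fixed point is bounded uniformly in $N$.

Assumption (A3) is supported only numerically. From a simulation with $L<\min_kR_k$, the authors also conjecture that no condition on the buffer is needed.

**General results for the Whittle policy.** Weber and Weiss [3] and Verloop [4] obtain $o(N)$ by assuming that the fluid model has a global attractor. Gast, Gaujal and Yan [5] obtain an exponentially small gap for identical unichain arms, assuming a uniform global attractor that is non-singular. Global proofs exist for certain other models [4, 11].

**Other policies.** Specially designed policies avoid the attractor assumption. For identical arms they achieve $O(\sqrt N)$ [6, 7]. Under non-degeneracy and local stability they achieve an exponentially small gap [8], or $O(1)$ with several constraints [9]. For fully heterogeneous arms, the best average-cost bound I know is $O(\sqrt N)$, under a mixing assumption [10]. None of these results analyses the Whittle policy.

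## 2. New results

Put $\bar R=\max_iR_i$ and $\Lambda=\max_ia_iL_i$. Except in Theorems 3 and 4, we assume $L_i\ge2R_i$ for all $i$.

**The index.** For one queue, let $w(q)=aRq/(R-q)$ for $q<R$ and $w(q)=\infty$ for $q\ge R$. For $\lambda\ge0$ let
$$g(\lambda)=\frac{a(R-1)}2+\lambda-\sum_{j<R}\frac{R-j}{R^2}\,(\lambda-w(j))^+ .$$
We have $0<g(0)<aL$, and the slope of $g$ is at least $(R-1)/(2R)\ge1/4$. So $g(\bar\lambda)=aL$ has a unique solution $\bar\lambda\in(0,4aL]$. The Whittle index is
$$W(q)=\min\{w(q),\bar\lambda\}.$$
This is the index of [1, Theorem 3], where $\bar\lambda$ is called $x_{L,d}$.

A *Whittle policy* serves $M$ queues of largest index and breaks ties in any way. We write $\pi_W$ for the one that breaks ties in favour of the smaller queue number.

**Blocks.** A *block* is a level set of the index of one queue. Each queue has a *top* block, on which $W=\bar\lambda$. Its other blocks are *ordinary*, and are singletons $\{j\}$ with $j<R$. Give the ordinary block $\{j\}$ width $(R-j)/R^2$. Give the top block the width that makes the widths of the queue sum to $1$. Every width is at least $\bar R^{-2}$.

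Lay all blocks end to end on $[0,N]$, in the priority order of $\pi_W$. Let $W_b$ be the index of block $b$, and let $\delta_b$ be the distance from its closed interval to the point $M$. Let $b^*$ be the first block whose interval contains $M$, and put $\lambda^*=W_{b^*}$.

**Theorem 1 (every system).** For all $N$, $M$ and all parameters with $L_i\ge 2R_i$,
$$\operatorname{gap}(\pi_W)\le\sum_{b\text{ ordinary}}|W_b-\lambda^*|\,e^{-2\delta_b^2/N}+4\Lambda\sum_{b\text{ top}}e^{-2\delta_b^2/N}\le 8\Lambda\bar R^2\sqrt N. \tag{1}$$

The first bound goes below $\sqrt N$ even when no two queues are alike.

**Corollary (spread-out indices).** Let $N\to\infty$ with $\Lambda$ and $\bar R$ bounded. Suppose there are constants $C,\varepsilon>0$ such that every block with $\delta_b\le\varepsilon N$ is ordinary and satisfies $|W_b-\lambda^*|\le C(1+\delta_b)/N$. Then $\operatorname{gap}(\pi_W)=O(1)$, that is, $O(1/N)$ per queue.

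For example, this holds if $R_i=R$, $L_i=L\ge2R^2$, $a_i=1+3i/N$ and $M=\alpha N$ with $\frac{R-1}{2R}<\alpha<1-\frac1R$.

With fixed classes, the blocks of index $\lambda^*$ cover an interval $[\alpha_-N,\alpha_+N]$ with $\alpha_-<\alpha\le\alpha_+$. The numbers $\lambda^*$ and $\alpha_\pm$ do not depend on $N$.

**Theorem 2 (fixed classes: rates and ties).**

(a) If $\lambda^*$ is none of the $\bar\lambda_k$ and $\alpha<\alpha_+$, every Whittle policy has gap at most $8\Lambda Ne^{-2\varepsilon^2N}$, where $\varepsilon=\min\{\alpha-\alpha_-,\alpha_+-\alpha\}$.

(b) If $\lambda^*$ is none of the $\bar\lambda_k$ and $\alpha=\alpha_+$, every Whittle policy has gap $O(\sqrt N)$.

(c) If $\alpha=\alpha_+$, or if $\lambda^*$ is none of the numbers $w_k(j)$, there is $c>0$ such that *every* policy has gap at least $c\sqrt N$ for large $N$.

(d) Take one class with $a=1$, $R=2$, $L\ge11$ and $\alpha=1/4$. Then $J^{\rm rel}=N$, but the Whittle policy that breaks ties by longest queue costs at least $N(L-2)/8$.

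Unless some $\bar\lambda_k$ equals some $w_{k'}(j)$, parts (a) and (c) cover every $\alpha$. The gap of $\pi_W$ is then either exponentially small or of the unavoidable order $\sqrt N$. The example in (d) satisfies (A1) and (A2). So (A3) cannot be deleted from [1] without specifying how ties are broken.

**Theorem 3 (small buffers).** Suppose instead that $1\le L_i<R_i$ for all $i$, and use the index (10) below. Then $\operatorname{gap}(\pi_W)\le9\Lambda\bar R\sqrt N$. With fixed classes, the gap is exponentially small for all but finitely many $\alpha$.

This proves the conjecture of [1] in the regime simulated there. Theorem 4, in Section 8, extends the method to monotone bandits, including single-packet service with general arrival laws.

**Limits.** I do not treat $R_i\le L_i<2R_i$, or systems that mix large and small buffers. The lower bound in Theorem 2(c) is relative to $J^{\rm rel}$, not to the true optimum.

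Apart from elementary facts, the proofs use only Hoeffding's bound [13]. If $Y$ is a sum of at most $N$ independent $\{0,1\}$ variables, then $\mathbb Ee^{\theta(Y-\mathbb EY)}\le e^{\theta^2N/8}$ for all real $\theta$. Consequently $\mathbb P(|Y-\mathbb EY|\ge y)\le2e^{-2y^2/N}$.

## 3. One queue

Given a policy $\pi$, choose horizons along which the average cost tends to $J(\pi)$ and the expected empirical law of $(q(t),s(t))$ converges. Write $\langle f\rangle$ for the mean of $f$ under the limit law.

### Rules and cuts

A *rule* for a queue is either $\sigma(q)=\mathbf 1\{q\ge n\}$ with $0\le n\le R$, or $\sigma\equiv0$. Under $\sigma\equiv 0$ the queue is absorbed at $L$.

Under a threshold rule, a queue with $q\ge R$ strictly decreases. So eventually $x\le(n-1)^+$ forever. From then on $q\le2R-2$, no packet is lost, and each state $j$ with $n\le j<R$ has probability $1/R$. Equating arrival and departure rates, the frequency $d$ of service satisfies
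$$\frac{R-1}2=Rd-\sum_{j=n}^{R-1}\frac{R-j}R,\qquad\text{so}\qquad d=1-\sum_{j<n}\frac{R-j}{R^2}.$$

A *cut* assigns a rule to each queue. Its *demand* $D$ is the sum of the service frequencies. Every initial segment of the block order defines a cut, and its demand is its length.

### Bellman residuals

**Lemma 1.** Let $0\le\lambda\le\bar\lambda$. There is a function $h$ such that
$$\Delta(q,s)=aq+\lambda s+\mathbb E[h(q(t+1))\mid q,s]-h(q)-g(\lambda)$$
has the following properties.

1. $0\le\Delta(q,s)\le\min\{|w(q)-\lambda|,\,4aL\}$.
2. $\Delta(q,1)=0$ if $w(q)\ge\lambda$, and $\Delta(q,0)=0$ if $w(q)\le\lambda$.
3. For $\lambda>0$, all other values are positive, except $\Delta(L,0)$ when $\lambda=\bar\lambda$.

*Proof.* On the nonnegative integers define $H(0)=0$ and
$$I(x)=H(x)-H((x-R)^+),\qquad H(x+1)=H(x)+a+\frac{\max\{\lambda,I(x)\}}R.$$
Put
$$h(q)=aq+H(q)-(I(q)-\lambda)^+=aq+H((q-R)^+)+\min\{\lambda,I(q)\}.$$

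For $q\ge R$ we have $I(q)\ge\lambda+aR$. For $q<R$,
$$I(q)-\lambda\ge q(a+\lambda/R)-\lambda=(1-q/R)(w(q)-\lambda),$$
and by induction equality holds when $w(q)\le\lambda$. Also $I(q)$ is nondecreasing in $\lambda$, and for $q<R$ it equals $w(q)$ at $\lambda=w(q)$. Hence $I(q)-\lambda$ has the same sign as $w(q)-\lambda$ and no larger absolute value.

Next, $(I(q)-\lambda)^+\le2aq$ by induction, because
$$I(q)-\lambda\le\sum_{x=(q-R)^+}^{q-1}\Big(a+\frac{2ax}R\Big)\le2aq.$$

The definitions give $h(x+R)-h(x)=R\,(H(x+1)-H(x))$. Thus $\mathbb Eh(x+A)-H(x)$ does not depend on $x$. At $x=0$ it equals $g(\lambda)$. Therefore, whenever overflow is impossible,
$$\Delta(q,1)=(\lambda-I(q))^+,\qquad\Delta(q,0)=(I(q)-\lambda)^+,$$
and all the claims follow in these cases.

Overflow is possible only if $s=0$ and $q=L-k$ with $0\le k\le R-2$. Then $q\ge R$, and on $[R,\infty)$ the increments of $h$ are at least $2a+\lambda/R$. So the cap at $L$ only lowers $\Delta(q,0)$, and the upper bounds persist. Since $\mathbb E\min\{A,k\}=k-\frac{k(k+1)}{2R}\ge\frac k2$,
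$$\Delta(q,0)\ge a(L-k)+\Big(2a+\frac\lambda R\Big)\frac k2-g(\lambda)=aL-g(\lambda)+\frac{\lambda k}{2R}.$$
This gives the remaining claims. ∎

We use Lemma 1 through the standard Lagrangian decomposition. For $\lambda\ge0$ put
$$\bar g_i=g_i(\min\{\lambda,\bar\lambda_i\}),\qquad G(\lambda)=\sum_i\bar g_i-\lambda M,\qquad e_i=\langle a_iq_i+\lambda s_i\rangle-\bar g_i.$$
Then
$$J(\pi)-G(\lambda)=\sum_ie_i+\lambda\Big\langle M-\sum_is_i\Big\rangle. \tag{2}$$
The terms in $h$ telescope, so
$$e_i=\langle\Delta_i\rangle\ \text{ if }\lambda\le\bar\lambda_i,\qquad(\lambda-\bar\lambda_i)\langle s_i\rangle\le e_i\le\lambda\langle s_i\rangle\ \text{ if }\lambda\ge\bar\lambda_i. \tag{3}$$
In the second case, the lower bound is Lemma 1 at the price $\bar\lambda_i$, and the upper bound uses $q_i\le L_i$. In particular $J^{\rm rel}\ge G(\lambda)$ for every $\lambda\ge 0$. Moreover,
$$J^{\rm rel}=G(\lambda)\quad\text{if } M\text{ lies between the demands of the cuts }\{W>\lambda\}\text{ and }\{W\ge\lambda\}. \tag{4}$$
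Indeed, following either cut makes every $e_i$ vanish. One coin toss at time $0$ between the two cuts gives average usage $M$.

## 4. The concentration inequality

A policy *respects* a cut $(\sigma_i)$ if it serves exactly $M$ queues in each slot, giving priority to those with $\sigma_i(q_i)=1$. Let $X_t=\sum_i\sigma_i(q_i(t))$.

**Lemma 2.** If a policy respects a cut of demand $D$, then
$$\langle\mathbf 1\{X>M\}\rangle\le e^{-2(M-D)^2/N}\ \text{ if }D\le M,\qquad\langle\mathbf 1\{X<M\}\rangle\le e^{-2(D-M)^2/N}\ \text{ if }D\ge M.$$

These are the bounds one would have for independent queues, although the scheduler makes the queues dependent.

The proof compares each queue with an unconstrained copy. Such copies are used in [6] to construct a policy, whereas here they appear only in the analysis. Step 2 is in the spirit of the Crandall–Tartar principle [12] that order-preserving, mass-preserving maps are nonexpansive in $L^1$.

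*Proof.* **Step 1: couple the residues.** Let the $r_i(t)$ be independent and uniform on $\{0,\dots,R_i-1\}$. Realize the arrivals as
$$A_i(t)=(r_i(t+1)-x_i(t))\bmod R_i.$$
Given the past, these are independent and uniform, so the controlled process has the correct law. Dropping the subscript $i$,
$$q(t+1)=f_{r(t+1)}\big(q(t)-Rs(t)\big).$$
Here $f_r(y)$ is the least integer $\ge y^+$ congruent to $r$ modulo $R$, capped at $L$. The map $f_r$ is nondecreasing and satisfies $f_r(y+R)\le f_r(y)+R$.

For each queue with $\sigma\not\equiv0$, run a *shadow* $\hat q$. It uses the same residues, takes the action $\hat s=\sigma(\hat q)$, and starts independently in a stationary law. For a queue with $\sigma\equiv0$, put $\hat s=0$. Then $Y_t=\sum_i\hat s_i(t)$ is a sum of independent $\{0,1\}$ variables with mean $D$.

For $t\ge1$,
$$|q-\hat q|<R\quad\Longrightarrow\quad\sigma(q)=\hat s. \tag{5}$$
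To see this, note that the shadow is never capped. So either $q\equiv\hat q\pmod R$, in which case $q=\hat q$, or else $q=L$. In the latter case $\hat q>L-R\ge R$, and $\sigma(q)=\hat s=1$.

**Step 2: count excess batches.** Let $k=\lceil(q-\hat q)/R\rceil$. By the two properties of $f_r$,
$$k(t+1)^+\le(k+\hat s-s)^+,$$
where the right side is evaluated at time $t$. By (5) and the monotonicity of $\sigma$, $k\ge0$ implies $\sigma(q)\ge\hat s$, and $k\le0$ implies $\sigma(q)\le\hat s$.

The difference $(k+\hat s-s)^+-k^+$ equals $\hat s-s$ if $k>0$, equals $(\hat s-s)^+$ if $k=0$, and equals $0$ if $k<0$. In all three cases,
$$(k+\hat s-s)^+-k^+\le\begin{cases}0&\text{if }s\ge\sigma(q),\\ \hat s-s&\text{if }s\le\sigma(q).\end{cases} \tag{6}$$

Let $U_t=\sum_ik_i(t)^+$. A queue with $\sigma\equiv0$ contributes $0$ to this sum, and its increment $0$ also obeys the bounds in (6). If $X_t>M$, then $s_i\le\sigma_i(q_i)$ for every $i$. Otherwise $s_i\ge\sigma_i(q_i)$ for every $i$. Summing (6) gives
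$$U_{t+1}-U_t\le(Y_t-M)\,\mathbf 1\{X_t>M\}. \tag{7}$$

Now let $k'=\lceil(\hat q-q)/R\rceil$ and $U'_t=\sum_ik_i'(t)^+$, again summing over queues that have shadows. The same three cases show that $(k'+s-\hat s)^+-k'^+$ is at most $0$ if $s\le\sigma(q)$, and at most $s-\hat s$ if $s\ge\sigma(q)$. Hence
$$U'_{t+1}\le\sum_i(k_i'+s_i-\hat s_i)^+\le U_t'+(M-Y_t)\,\mathbf 1\{X_t<M\}. \tag{8}$$

**Step 3: average.** Let $\theta\ge0$. By (7) and $1+y\le e^y$,
$$\mathbf 1\{X_t>M\}+\theta(U_{t+1}-U_t)\le\mathbf 1\{X_t>M\}\big(1+\theta(Y_t-M)\big)\le e^{\theta(Y_t-M)}.$$
Take expectations and time averages. Since $U_t$ is bounded, its increments average to zero, and
$$\langle\mathbf 1\{X>M\}\rangle\le e^{\theta(D-M)+\theta^2N/8}.$$
Choose $\theta=4(M-D)/N$. The second bound follows from (8) in the same way. ∎

## 5. Proof of Theorem 1 and the Corollary

The policy $\pi_W$ respects every initial segment of the block order. This is the purpose of the fixed tie-breaking order, a device also used by the ID policies of [7, 10]. Lemma 2 gives two facts.

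- Let $b$ come before $b^*$. If its queue is in $b$ and is not served, then $X_t>M$ for the segment ending with $b$. That segment has demand $M-\delta_b$. So this event has frequency at most $e^{-2\delta_b^2/N}$.
- Let $b$ come after $b^*$. If a queue in $b$ or in a later block is served, then $X_t<M$ for the segment ending just before $b$. That segment has demand $M+\delta_b$. So this event also has frequency at most $e^{-2\delta_b^2/N}$.

Take $\lambda=\lambda^*$ in (2), so that $\operatorname{gap}(\pi_W)\le\sum_ie_i$.

Suppose the top block $b$ of queue $i$ comes after $b^*$. Then $\bar\lambda_i\le\lambda^*$. By (3) and the second fact,
$$e_i\le\lambda^*\langle s_i\rangle\le4\Lambda e^{-2\delta_b^2/N}.$$

Otherwise $\bar\lambda_i\ge\lambda^*$ and $e_i=\langle\Delta_i\rangle$. By Lemma 1, $\Delta_i$ vanishes when the queue is served in a block before $b^*$. It also vanishes when the queue is not served in a block after $b^*$, because such a block is ordinary. So each block $b$ has a nonzero residual with frequency at most $e^{-2\delta_b^2/N}$; for $b=b^*$ this bound is trivial. The residual is at most $|W_b-\lambda^*|$ on an ordinary block and at most $4\Lambda$ on a top block. This proves the first inequality in (1).

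All coefficients in (1) are at most $4\Lambda$, and all widths are at least $\bar R^{-2}$. Since $N,\bar R\ge2$,
$$\sum_be^{-2\delta_b^2/N}\le1+2\sum_{j\ge0}e^{-2j^2/(\bar R^4N)}\le3+\bar R^2\sqrt{\pi N/2}\le2\bar R^2\sqrt N.$$
This proves Theorem 1. ∎

*Proof of the Corollary.* The $O(N)$ blocks with $\delta_b>\varepsilon N$ contribute an exponentially small amount to (1). Each unit interval contains $O(1)$ of the values $\delta_b$. So the other blocks contribute
$$O(1/N)\sum_{j\ge0}(2+j)e^{-2j^2/N}=O(1).$$

In the example, $g_i(4R(R-1))=a_i(R-1)+2(R-1)^2<a_iL$. Hence every $\bar\lambda_i$ exceeds $4R(R-1)$, which bounds all finite values of $w$. The top blocks therefore fill $[0,\frac{R-1}{2R}N]$, and the blocks of index $0$ fill $[(1-\frac1R)N,N]$.

The indices in between are $c_j(1+3i/N)$, where $c_j=Rj/(R-j)$ and $1\le j<R$. Since $c_{j+1}\le4c_j$ for $j\le R-2$, consecutive indices differ by at most $3R^2/N$. All widths are at least $R^{-2}$, so the hypothesis holds. ∎

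## 6. Proof of Theorem 2

**(a)** Suppose $\lambda^*$ is none of the $\bar\lambda_k$. By (2), (3) and Lemma 1, every Whittle policy satisfies
$$\operatorname{gap}\le4\Lambda\,\big\langle\#\{i:W_i>\lambda^*,\,s_i=0\}+\#\{i:W_i<\lambda^*,\,s_i=1\}\big\rangle. \tag{9}$$
Such a policy respects the cuts $\{W>\lambda^*\}$ and $\{W\ge\lambda^*\}$, whose demands are $\alpha_-N$ and $\alpha_+N$. Each count in (9) is at most $N$. By Lemma 2, each is nonzero with frequency at most $e^{-2\varepsilon^2N}$. This proves (a).

**(b)** The first count in (9) still has exponentially small average. For the cut $\{W\ge\lambda^*\}$ we now have $D=M$. The second count equals $(M-X_t)^+$. Since $Y_t-X_t\le U'_t$, it is at most
$$B_t:=U_t'+(M-Y_t)^+.$$

If $r_i(t+1)=R_i-1$, then $\hat q_i(t+1)=R_i-1\le q_i(t+1)$, so $k_i'(t+1)^+=0$. Given the past, this has probability at least $1/\bar R$. Also $\mathbb E(M-Y_t)^+=\frac12\mathbb E|Y_t-M|\le\sqrt N/4$. By (8),
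$$\mathbb EB_{t+1}\le(1-1/\bar R)\,\mathbb EB_t+\sqrt N/4.$$
Thus $\limsup_t\mathbb EB_t\le\bar R\sqrt N/4$, which proves (b).

**(c)** If $\alpha=\alpha_+$, then $\lambda^*>0$, and we take $\lambda$ slightly below $\lambda^*$. Otherwise take $\lambda=\lambda^*$. In both cases $\lambda$ is positive and differs from every $w_k(j)$, and $J^{\rm rel}=G(\lambda)$ by (4). The constants below do not depend on $N$ or on the policy.

Define a reference action $\tau_i$ as follows.

- If $\bar\lambda_i<\lambda$, put $\tau_i\equiv0$.
- If $\bar\lambda_i>\lambda$, put $\tau_i(q)=\mathbf 1\{w_i(q)>\lambda\}=\mathbf 1\{q\ge n_i\}$, where $1\le n_i\le R_i$.
- If $\bar\lambda_i=\lambda$, use the same formula for $q<L_i$, but put $\tau_i(L_i)=0$.

Call an action *wrong* if it differs from $\tau_i(q_i)$. By (3) and Lemma 1, $e_i$ is at least a positive constant times the frequency of wrong actions, apart from services at $L_i$ in the third case. After such a service the queue is below $L_i$. It can return to $L_i$ only from an unserved state in $[L_i-R_i+1,L_i-1]$, and not serving there is wrong. So these services are no more frequent than the other wrong actions.

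Let $X_t=\sum_i\tau_i(q_i(t))$. By (2),
$$\operatorname{gap}\ge c_1\Big\langle\#\{\text{wrong actions}\}+M-\sum_is_i\Big\rangle\ge c_1\langle|X-M|\rangle.$$

Given the past, $X_{t+1}$ is a sum of independent Bernoulli variables with parameters $p_i$. Let $v_t$ be its conditional variance, and let $Z$ be $X_{t+1}$ minus its conditional mean. Conditionally, $\mathbb EZ^4\le v_t+3v_t^2\le(N+1)v_t$. Hölder's inequality gives
$$\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge\frac{v_t}{\sqrt{N+1}}.$$
Since $\mathbb E|Z|\le2\,\mathbb E|X_{t+1}-M|$, we obtain
$$\operatorname{gap}\ge\frac{c_1\langle v\rangle}{2\sqrt{N+1}}.$$

It remains to show that $\langle v\rangle\ge c_2N$ for large $N$ whenever the gap is at most $\sqrt N$. In that case there are $O(\sqrt N)$ wrong actions per slot on average, and $\langle X\rangle\ge M-O(\sqrt N)$.

Call a queue *undecided* in a slot if $0<p_i<1$. It then contributes at least $\bar R^{-2}$ to $v_t$. Suppose $\tau(q(t))=1$ for some queue. With conditional probability $R^{-L-1}$, it receives no packets for $L$ slots and then exactly one. If no action is wrong, it reaches $x<n$ during the slots without arrivals. There $p=1-(n-x)/R$, so it is undecided unless $n=R$ and $x=0$. In that case the single arrival leads to $x=1$, where it is undecided.

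So this event forces a wrong action or an undecided slot among the slots $t,\dots,t+L+1$. Hence
$$(L+2)\,\langle\mathbf 1\{\text{wrong}\}+\mathbf 1\{\text{undecided}\}\rangle\ge R^{-L-1}\langle\tau\rangle.$$
Summing over the queues gives $\langle v\rangle\ge c_2N$, and (c) follows.

**(d)** Here $W(0)=0$, $W(1)=2$ and $\bar\lambda=4(L-1)$. Taking $\lambda=3$ in (4) gives $J^{\rm rel}=N$. The policy in question serves the $M$ longest queues.

Let $Q_t=\sum_iq_i(t)$ and $\xi_t=\sum_iA_i(t)-2M$. The $\xi_t$ are i.i.d. and symmetric about $0$. A packet is lost only if a full queue is not served, and this forces $Q_t\ge ML$. Put $K=M(L-2)$. Then:

- if $Q_t<ML$, we have $Q_{t+1}\ge(Q_t+\xi_t)^+$;
- if $Q_t\ge ML$, we have $Q_{t+1}\ge Q_t-2M\ge K$.

By induction $Q_t\ge Z_t$, where $Z_0=0$ and $Z_{t+1}=\min\{K,(Z_t+\xi_t)^+\}$. This chain can reach $0$ from every state, so its stationary law is unique. By symmetry that law is invariant under $z\mapsto K-z$. Its mean is therefore $K/2=N(L-2)/8$. ∎

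## 7. Small buffers: proof of Theorem 3

When $L<R$, implication (5) fails. We replace it by a two-sided contraction.

**One queue.** Put $\beta=1-1/R$. The index is
$$W(q)=\frac aR\sum_{j<q}(L-j)\beta^{-j-1},\qquad0\le q\le L, \tag{10}$$
which is the formula of [1, Theorem 4] with the weight $a$ included. Let $\bar\lambda=W(L)$ and $0\le\lambda\le\bar\lambda$. Define $I(0)=0$ and
$$I(j+1)=I(j)+\frac{a(L-j)+(\lambda-I(j))^+}R,\qquad h(q)=aq+\min\{\lambda,I(q)\}.$$

By induction, $\lambda-I(j)=\beta^j(\lambda-W(j))$ up to and including the first $j$ with $W(j)>\lambda$, if there is one. Since $I$ is increasing, $I(q)-\lambda$ has the sign of $W(q)-\lambda$ for every $q$.

For $x<L$,
$$\mathbb Eh(\min\{x+1+A,L\})-\mathbb Eh(\min\{x+A,L\})=\frac{h(L)-h(x)}R=I(x+1)-I(x).$$
So $g(\lambda):=\mathbb Eh(\min\{x+A,L\})-I(x)$ does not depend on $x$. Taking $x=0$ and $x=L$ gives $0\le g(\lambda)=aL+\lambda-I(L)$. In particular $g(\bar\lambda)=aL$. Service empties the queue, so
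$$\Delta(q,1)=(\lambda-I(q))^+,\qquad\Delta(q,0)=(I(q)-\lambda)^+\le aL.$$
Thus (2) and (3) hold again.

For $1\le n\le L$, the rule $\mathbf 1\{q\ge n\}$ has zero residual for all $\lambda\in[W(n-1),W(n)]$. Its service frequency is therefore the slope of $g$ on that interval. By the formula at $x=0$, this slope is $1-\frac1R\sum_{j<n}\beta^j=\beta^n$. Taking $n=L$ gives $aL=g(\bar\lambda)\ge\bar\lambda\beta^L\ge\bar\lambda/e$, so $\bar\lambda\le3aL$.

All blocks are now singletons. Give $\{q\}$ width $\beta^q-\beta^{q+1}$ for $q<L$, and give $\{L\}$ width $\beta^L$. Define $b^*$ and $\lambda^*$ as before. Let $\sigma$ be the cut ending with $b^*$, so that $|D-M|\le1$.

In slot $t$, the policy $\pi_W$ departs from $\sigma$ at exactly $|X_t-M|$ queues. At the price $\lambda^*$, (2) and (3) give
$$\operatorname{gap}(\pi_W)\le3\Lambda\langle|X-M|\rangle. \tag{11}$$
Departures from $\sigma$ at states of index $\lambda^*$ have zero residual and cost nothing.

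**Contraction.** Use the residues and shadows of Section 4 for the queues with $\sigma\not\equiv0$. These queues have $\sigma(L)=1$. The next state is $r$ if $x\le r<L$, and $L$ otherwise. So for $t\ge1$, if a queue and its shadow differ, the larger of the two is at $L$.

Let $P_t$ and $P'_t$ count the queues with $q>\hat q$ and $q<\hat q$, respectively. Put
$$B_t=\max\{P_t,P'_t\}+|Y_t-M|.$$
Let $p\le P_t$ and $p'\le P'_t$ count the queues with $\sigma(q)-\hat s=1$ and $\sigma(q)-\hat s=-1$, respectively. Then
$$u:=X_t-M=p-p'+Y_t-M,\qquad\text{so}\qquad|u|\le B_t.$$

Suppose $x>\hat x$. Then $s=0$. If $\sigma(q)=1$, the queue is one of the $u^+$ that are denied service. If $\sigma(q)=0$, then $q<L$, so $q\le\hat q$, which forces $\hat s=1$. Therefore
$$\#\{x>\hat x\}\le u^++p'\le\max\{p,p'\}+|Y_t-M|\le B_t.$$
Similarly, $x<\hat x$ forces $\hat s=0$, hence $\hat q\le q$, hence $s=1$. So $\#\{x<\hat x\}\le(-u)^++p\le B_t$.

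The next transition preserves the order of each pair. It leaves the pair unequal with probability $|x-\hat x|/R\le\bar\beta:=1-1/\bar R$, independently across queues. Writing $\mathbb E_t$ for conditional expectation given the past,
$$B_{t+1}\le\bar\beta B_t+\zeta_{t+1}, \tag{12}$$
where
$$\zeta_{t+1}=|P_{t+1}-\mathbb E_tP_{t+1}|+|P'_{t+1}-\mathbb E_tP'_{t+1}|+|Y_{t+1}-M|.$$
Each of the three Bernoulli sums has variance at most $N/4$ (conditionally, for the first two). So $\mathbb E\zeta_{t+1}\le\frac32\sqrt N+1\le3\sqrt N$. Hence $\limsup_t\mathbb EB_t\le3\bar R\sqrt N$, and (11) gives the first claim.

**Exponential rate.** With fixed classes, $\alpha_-<\alpha<\alpha_+$ for all but finitely many $\alpha$. Take such an $\alpha$. For fixed $\eta>0$, (12) gives
$$(B_{t+1}-\eta N)^+\le\bar\beta\,(B_t-\eta N)^++(\zeta_{t+1}-\eta N/\bar R)^+.$$
By Hoeffding's bound, the last term has exponentially small mean. So $\limsup_t\mathbb P(B_t>2\eta N)$ is exponentially small.

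There are at least $cN$ blocks of index $\lambda^*$ inside the cut, and at least $cN$ outside it. They belong to distinct queues, of two kinds.

- If $\sigma\not\equiv0$, the shadow occupies the block with probability bounded below, because every state can follow a service. At most $2B_t$ queues differ from their shadows.
- If $\sigma\equiv0$, the block is $\{L\}$. The queue itself occupies it whenever $r(t)=R-1$.

By Hoeffding's bound again, outside an event of exponentially small probability, at least $c'N-2B_t$ of these blocks are occupied on each side of the cut. Take $\eta=c'/6$. When also $B_t\le2\eta N$, this number is at least $B_t\ge|X_t-M|$. Then every departure from $\sigma$ occurs at index $\lambda^*$ and costs nothing. The remaining slots have exponentially small frequency, and each costs at most $3\Lambda N$. ∎

## 8. Monotone restless bandits

Consider an arm with states $\{0,\dots,L\}$ and an arbitrary cost $c(q,s)$. Call it *monotone* if:

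- its passive kernel $P$ is stochastically nondecreasing;
- the drift $m(q)-q$ is nonincreasing, where $m(q)=\sum_jjP(q,j)$;
- activation replaces $q$ by $(q-1)^+$ with a fixed probability $\mu>0$, after which $P$ is applied.

This includes finite-buffer queues with any i.i.d. arrival law, independent abandonments and unreliable single-packet service.

**Theorem 4.** Take fixed classes of monotone arms, with exactly $M=\alpha N$ activations per slot. Assume that each arm is irreducible under every stationary rule. Assume also that it has a nondecreasing Whittle index $W$, in the following sense. At every real price $\lambda$, its Bellman residual $\Delta\ge0$ satisfies
$$\Delta(q,1)=0\iff W(q)\ge\lambda,\qquad\Delta(q,0)=0\iff W(q)\le\lambda.$$
Then $\operatorname{gap}(\pi_W)=O(\sqrt N)$. For all but finitely many $\alpha$, every Whittle policy has an exponentially small gap.

All the hypotheses concern a single arm. For this class they replace the global attractor assumption of [3–5].

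*Proof.* Given a nondecreasing rule $\sigma$, couple the arm with a stationary shadow that follows $\sigma$. Use the same success coin for both, and the quantile coupling of $P$. Starting from states $y$ and $z$, the expected positive part of the difference after applying $P$ is
$$(m(y)-m(z))^+\le(y-z)^+.$$
With $k=q-\hat q$, it follows that
$$\mathbb E_t\Big[\frac{k(t+1)^+}\mu\Big]-\frac{k^+}\mu\le(k+\hat s-s)^+-k^+.$$
Since $\sigma$ is nondecreasing, (6) holds for this $k$. Thus (7) holds in conditional expectation for $U_t=\sum_ik_i^+/\mu_i$. The outer inequality in (8) holds in the same way with $k'=-k$. Step 3 uses only expectations, so Lemma 2 holds.

Define the width of a block $b$ as the activation frequency of the rule $\{W\ge W_b\}$ minus that of the rule $\{W>W_b\}$. The two rules have the same Lagrangian cost at the price $W_b$. At a slightly higher price, irreducibility makes the first strictly worse. So every width is positive. As there are finitely many classes, the widths are bounded below and the residuals at $\lambda^*$ are bounded above.

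The gap is at most $\sum_i\langle\Delta_i\rangle$ at the price $\lambda^*$. For $\pi_W$, the two facts in Section 5 bound this by $C\sum_be^{-2\delta_b^2/N}=O(\sqrt N)$. When $\alpha_-<\alpha<\alpha_+$, the proof of Theorem 2(a) gives the exponential bound, because both residuals vanish at states of index $\lambda^*$. ∎
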